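# The transient time of distributed stochastic optimization on every directed graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** You and Pu proved that Spanning Tree Push-Pull reaches linear speedup on nonconvex problems after $O(n^7)$ rounds on any strongly connected digraph. The best known general bound is $O(nD^2)$, where $D$ is the diameter. Under the assumptions of You and Pu, we show that the diameter is not the right parameter. On every graph, the optimal transient time is between $\Omega(nW^2)$ and $O(nW^2\log\log n)$, where $W$ is the weak-$\ell^1$ norm of the round-trip distances to the best root. Our upper bound is never worse than $O(nD^2)$ and can be better by a factor of order $n$. For strongly convex problems, we replace the best known transient time $\tilde O(D\sqrt\kappa)$ by $\tilde\Theta(D+S\sqrt\kappa)$, where $S$ is the root-mean-square round-trip distance. The lower bounds are for zero-respecting methods.

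## 1. Setting and results

### 1.1 Setting

Let $G$ be a strongly connected digraph on $n\ge2$ nodes, with directed distance $d(i,j)$ and diameter $D$. The nodes minimize $f=\frac1n\sum_i f_i$. We use the assumptions of You and Pu [1]:

- Each $f_i$ is bounded below and has an $L$-Lipschitz gradient.
- Node $i$ has an unbiased oracle for $\nabla f_i$ with variance at most $\sigma^2$. Different calls use independent samples.
- All nodes start at $x_0=0$, and $f(x_0)-f^*\le\Delta$, where $f^*=\inf f$.

No similarity between the $f_i$ is assumed. In the strongly convex case, $f$ is $\mu$-strongly convex with minimizer $x^*$, and $\kappa=L/\mu$. The individual $f_i$ may still be nonconvex.

In one *round*, each node makes at most one oracle call and then sends messages to its out-neighbours. These arrive before the next round. An iteration of the method in [1] is one round. After $T$ rounds, every node outputs a point $\hat x$. The graph, $T$ and the problem constants are known. The letters $c,C$ denote positive absolute constants.

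Put
$$\varepsilon_T=\sqrt{L\Delta\sigma^2/(nT)}.$$
Fix a constant $K\ge100$. The nonconvex *transient time* of a method is the least $T_0$ such that it guarantees $\mathbb E\|\nabla f(\hat x)\|^2\le K\varepsilon_T$ for all $T\ge T_0$. As in [1], we treat $L\Delta/\sigma^2$ as a constant when quoting this time. In the strongly convex case, the target is $\mathbb E\|\hat x-x^*\|^2=\tilde O(\sigma^2/(n\mu^2T))$.

### 1.2 Previous results

**The source paper.** Let $d_{\max}$ be the larger depth of the two spanning trees in [1], and let $r_{\rm avg},c_{\rm avg}$ be their average depths. The transient times in [1] are

- $O(n(d_{\max}r_{\rm avg}c_{\rm avg})^2)\le O(n^7)$ in the nonconvex case;
- $\tilde O(\kappa^2d_{\max}r_{\rm avg}c_{\rm avg})\le\tilde O(\kappa^2n^3)$ in the strongly convex case.

Linear speedup for Push-Pull with general mixing matrices was later proved in [2].

**Nonconvex problems.** The best general rate that we know is
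$$O(\varepsilon_T+DL\Delta/T),$$
with transient time $O(nD^2)$. It is due to Lu and De Sa [3] for undirected graphs and to Tyurin and Richtárik [4] for digraphs.

Both papers have matching lower bounds, but neither settles our question. The bound in [3] is for a worst-case graph of given diameter. The heterogeneous bound in [4] is for the larger class in which only the average $f$ must be $L$-smooth. The finer graph-dependent bounds in [4] concern identical $f_i$, where remote nodes can be ignored.

**Strongly convex problems.** Running accelerated minibatch SGD [5] over spanning trees, as in [6], gives transient time $\tilde O(D\sqrt\kappa)$. Recent gossip methods for undirected graphs [7, 8] give $\tilde O(\sqrt{\kappa/\mathrm{gap}})$, where gap is the spectral gap. Since $D=O(\log n/\sqrt{\mathrm{gap}})$ [9], this improves on $D\sqrt\kappa$ by at most logarithmic factors.

**Average delays.** Rates in terms of average delays are known for identical or boundedly heterogeneous objectives [10, 11], and for nonsmooth convex problems [12]. Those results do not cover our setting.

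### 1.3 New results

Let $\rho(i,j)=d(i,j)+d(j,i)$ be the round-trip distance. For a root $r$, write $\tau_i=\rho(r,i)$ and define
$$
W_r=\max_{s>0}\ s\,\frac{|\{i:\tau_i\ge s\}|}{n},\qquad
M_r=\frac1n\sum_i\tau_i,\qquad
S_r=\Big(\frac1n\sum_i\tau_i^2\Big)^{1/2}.
$$
Let $W,M,S$ be the respective minima over $r$, and put
$$\Lambda=\min_r W_r\sqrt{\log_2(2M_r/W_r)}.$$

We have $1\le W_r\le M_r\le S_r\le2D$. The $j$-th largest $\tau_i$ is at most $nW_r/j$, so $M_r\le(1+\ln n)W_r$. Also $\log_2(2x)\le x^2$ for $x\ge1$. Hence
$$
1\le W\le\Lambda\le M\le S\le2D,\qquad \Lambda\le W\sqrt{\log_2(2+2\ln n)}.\tag{1}
$$

**Theorem 1 (nonconvex upper bound).** For every $G$ and $T\ge4D$, the method of Section 3 gives all nodes a common point $\hat x$ with
$$\mathbb E\|\nabla f(\hat x)\|^2\le67\,\varepsilon_T+640\,\frac{\Lambda L\Delta}{T}.$$

Call a method *zero-respecting* if every query, message and output of a node is supported on coordinates that were nonzero in some oracle answer or message it has received. Randomization and arbitrarily many vectors per message are allowed. This is the standard class for such lower bounds [3, 4]. It includes gossip, gradient tracking, Push-Pull and our methods.

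**Theorem 2 (nonconvex lower bound).** Let $\sigma>0$ and $T_*=nW^2L\Delta/(64\sigma^2)$. For every $G$ and $2D\le T\le T_*$, there is an instance on which each output of every zero-respecting method satisfies
$$\mathbb E\|\nabla f(\hat x)\|^2\ge\frac1{20000}\Big(\frac{T_*}{T}\Big)^{1/14}\varepsilon_T.$$

**Corollary 3.** For all sufficiently large $n$ and every $G$, the optimal nonconvex transient time of zero-respecting methods is
$$\Omega(nW^2)\quad\text{and}\quad O(n\Lambda^2)\le O\big(n\min\{M^2,\ W^2\log\log n\}\big).$$
In particular, it is $\Theta(nW^2)$ whenever $M=O(W)$.

*Proof.* The upper bound follows from Theorem 1, (1) and $D<n$.

For any root $r$, some shortest path from or to $r$ has length at least $D/2$. At least $D/4$ of its nodes have $\tau_i\ge D/4$. Thus $D\le4\sqrt{nW}$. For large $n$, Theorem 2 therefore applies at $T=\lfloor anW^2\rfloor$ for any small constant $a>0$. For small enough $a$, it gives an error larger than $K\varepsilon_T$. ∎

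For the strongly convex case, put $\Gamma=D+S\sqrt\kappa$.

**Theorem 4 (strongly convex upper bound).** For every $G$ and $T\ge1$, the method of Section 4 gives all nodes a common point $\hat x$ with
$$\frac\mu2\,\mathbb E\|\hat x-x^*\|^2\le\mathbb Ef(\hat x)-f^*\le4\Delta e^{-cT/\Gamma}+\frac{C\sigma^2}{n\mu T}.$$

**Theorem 5 (strongly convex lower bound).** Let $\kappa\ge2$. For every $G$ and $T\le c\Gamma/\log_2n$, there is an instance with convex quadratic $f_i$, exact gradients and $x^*\ne x_0$ on which every zero-respecting method has an output with
$$\|\hat x-x^*\|^2\ge\tfrac1{15}\|x_0-x^*\|^2.$$

So the optimal strongly convex transient time is $\tilde\Theta(D+S\sqrt\kappa)$ on every graph.

The following table compares nonconvex transient times.

| Graph | Source [1] | Best previous [3, 4] | This paper |
|---|---|---|---|
| Arbitrary | $O(n(d_{\max}r_{\rm avg}c_{\rm avg})^2)$ | $O(nD^2)$ | $\Omega(nW^2)$, $O(n\Lambda^2)$ |
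| Star with an attached path of $\sqrt n$ nodes | $O(n^2)$ | $O(n^2)$ | $\Theta(n)$ |
| Star with an attached path of $n^{3/4}$ nodes | $O(n^{9/2})$ | $O(n^{5/2})$ | $\Theta(n^2)$ |
| Square grid | $O(n^4)$ | $O(n^2)$ | $\Theta(n^2)$ |
| Directed ring | $O(n^7)$ | $O(n^3)$ | $\Theta(n^3)$ |

On the first star example, the strongly convex transient time falls from $\tilde O(\sqrt{n\kappa})$ to $\tilde\Theta(\sqrt n+n^{1/4}\sqrt\kappa)$.

Even the average distance $M$ is not the right nonconvex parameter. Take an undirected path $v_1,\dots,v_m$ and attach $\lfloor m^2/j^2\rfloor$ leaves to $v_j$. Then $n=\Theta(m^2)$, $W=O(1)$ and $M=\Theta(\log n)$. The transient time is $O(n\log\log n)=o(nM^2)$.

### 1.4 Ideas and credit

We use a pull tree and a push tree, as in [1, 4], but the root does not wait for a full round trip between steps. A remote node evaluates its gradient at a *forecast* of the root's iterate. It then adds the error of its most recent forecast that can already be checked. The main new estimate, Lemma 7, says that the remaining errors from different distance scales are almost orthogonal.

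Look-ahead queries are used for a one-step delay in [7]. Correction by past errors is a form of optimism [13]. Section 4 also uses anytime averaging [14] and proximal centres at several lags, as in [12].

The lower bounds use chain functions [15, 16], Bernoulli oracles [17], and the splitting of a chain between distant sets [3, 6]. Some graphs, such as expanders, have no two large sets that are far apart. For these we use a counting argument modelled on the classical first-moment bound for longest increasing subsequences.

## 2. Pipelining over two trees

**Lemma 6.** Fix a root $r$, an integer $B\ge1$, and integer lags $\ell_i\ge0$ with $\tau_i\le(4\ell_i+1)B$. Let $p_t$ equal a commonly known point for $t\le0$.

Suppose that, for $t=1,\dots,N$, the root computes $p_t$ from its earlier iterates and from the average $\hat g$ of one vector per node. Suppose that node $i$'s vector is a signed sum of at most three minibatch gradients of $f_i$. Each uses $B$ fresh samples, at a point determined by $(p_s)_{s\le t-1-\ell_i}$.

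Then the $N$ steps and a final broadcast take at most $2D+4BN$ rounds. Moreover, at each step $\hat g=h+\zeta$, where $h$ is the same expression with exact gradients. Conditionally on the samples of earlier steps, $h$ is fixed, $\zeta$ has mean zero, and
$$\mathbb E\|\zeta\|^2\le\nu^2:=\frac{3\sigma^2}{nB}.$$

*Proof.* Use shortest-path trees from and to $r$. Time $u$ means the end of round $u$. The root computes $p_t$ at time $T_t=D+4Bt$, and node $i$ receives it at time $T_t+d(r,i)$.

Node $i$ makes its oracle calls for step $t$ in the $3B$ rounds ending at time $T_t-d(i,r)$. It knows the query points in time, because the lag condition is equivalent to
$$T_{t-1-\ell_i}+d(r,i)\le T_t-d(i,r)-3B.$$
It adds its vector to the partial sums that have just arrived along the inward tree, and forwards the result. The total reaches $r$ at time $T_t$. The final broadcast takes at most $D$ rounds.

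The samples for step $t$ are independent of those for earlier steps, and the latter determine the query points. Adding the variances of the independent samples gives the last claim. ∎

Each tree edge carries one vector per step. All iterates below have finite second moments, by induction from the Lipschitz and variance assumptions.

## 3. The nonconvex method

Choose the root attaining $\Lambda$, and fix $B$. Set $x_t=x_0$ for $t\le0$.

If $\tau_i\le B$, put $h_{i,t}=\nabla f_i(x_t)$. Otherwise, node $i$ belongs to the *class* $k\ge0$ for which $2^kB<\tau_i\le2^{k+1}B$. With $\delta=2^k$, put
$$
y^k_t=2x_{t-\delta}-x_{t-2\delta},\qquad
h_{i,t}=\nabla f_i(y^k_t)+\nabla f_i(x_{t-\delta})-\nabla f_i(y^k_{t-\delta}).\tag{2}
$$
Let $h_t=\frac1n\sum_ih_{i,t}$, and let $\hat g_t=h_t+\zeta_t$ be its minibatch version. The root performs
$$x_{t+1}=x_t-\frac1{2L}\hat g_t,\qquad t=0,\dots,N-1.$$
It outputs a uniformly random one of $x_0,\dots,x_{N-1}$. Lemma 6 applies, with lag $0$ when $\tau_i\le B$ and lag $2^k$ in class $k$.

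**Lemma 7.** Let $(x_t)_{t\in\mathbb Z}$ be any sequence that is constant for $t\le0$ and for $t\ge N$. Define $h_t$ as above. Then
$$\sum_t\|\nabla f(x_t)-h_t\|^2\le80\Big(\frac{L\Lambda}{B}\Big)^2\sum_t\|x_{t+1}-x_t\|^2.$$

*Proof.* Norms and inner products of sequences are taken in $\ell^2(\mathbb Z)$. Define $(\partial_kp)_t=p_t-p_{t-2^k}$. These operators and their adjoints commute, and
$$\|\partial_kp\|=\|\partial_k^*p\|\le\min\{2\|p\|,\ 2^k\|\partial_0p\|\}.$$
Put $v=\|\partial_0x\|$ and $a_k=2^{-k}\|\partial_k^2x\|$.

*Step 1: the forecast errors are square-summable over scales.* Apply the parallelogram law to $\partial_kx$ and its shift by $2^k$. This gives
$$\|\partial_k^2x\|^2+\|\partial_{k+1}x\|^2=4\|\partial_kx\|^2.$$
Divide by $4^k$ and telescope to obtain
$$\sum_{k\ge0}a_k^2\le4v^2.\tag{3}$$

*Step 2: bounds for one class.* Let $w_k$ be the fraction of nodes in class $k$. Put $b_k=2^kw_k$ and $b=W_r/B$. Since $\tau_i>2^kB$ in class $k$,
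$$b_k\le b,\qquad \sum_kb_k\le M_r/B=b\,M_r/W_r.$$
Define the finitely supported sequences
$$E^k_t=\frac1n\sum_{i\text{ in class }k}\big(\nabla f_i(x_t)-\nabla f_i(y^k_t)\big).$$
By (2), the sequence $e_t=\nabla f(x_t)-h_t$ satisfies $e=\sum_k\partial_kE^k$. We have $x-y^k=\partial_k^2x$ and $\|\partial_0y^k\|\le3v$. Smoothness therefore gives
$$\|E^k\|\le Lb_ka_k,\qquad\|\partial_0E^k\|\le4Lw_kv.\tag{4}$$

*Step 3: almost orthogonality.* Let $\lambda=\log_2(2M_r/W_r)\ge1$ and $m=\lceil\lambda\rceil$. Expand
$$\|e\|^2=\sum_{j,k}\langle\partial_jE^j,\partial_kE^k\rangle.$$
By (4), every term is at most $4L^2b^2a_ja_k$. By (3), the terms with $|j-k|<m$ sum to at most $16(2m-1)L^2b^2v^2$.

For $k\ge j+m$, use (4) and $a_j\le2v$:
$$
\begin{aligned}
|\langle\partial_jE^j,\partial_kE^k\rangle|
&=|\langle E^j,\partial_k\partial_j^*E^k\rangle|\\
&\le Lb_ja_j\cdot2\cdot2^j\cdot4Lw_kv
\le16L^2b\,b_j\,2^{j-k}v^2.
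\end{aligned}
$$
So the terms with $|j-k|\ge m$ sum to at most
$$64\cdot2^{-m}(M_r/W_r)L^2b^2v^2\le32L^2b^2v^2.$$
In total, $\|e\|^2\le(32m+16)L^2b^2v^2\le80\lambda L^2b^2v^2$. Finally, $\lambda b^2=\Lambda^2/B^2$. ∎

**Proof of Theorem 1.** Suppose that $B\ge9\Lambda$ and $N\ge1$. Write $\gamma=1/(2L)$ and $V=\sum_{t=0}^{N-1}\|x_{t+1}-x_t\|^2$. Extend the trajectory by $x_t=x_N$ for $t>N$. On every sample path, Lemma 7 gives
$$\sum_{t=0}^{N-1}\|\nabla f(x_t)-h_t\|^2\le L^2V.$$
Smoothness and Lemma 6 give
$$\mathbb Ef(x_{t+1})\le\mathbb Ef(x_t)-\gamma\,\mathbb E\langle\nabla f(x_t),h_t\rangle+\frac L2\mathbb E\|x_{t+1}-x_t\|^2.$$
Use $2\langle a,h\rangle=\|a\|^2+\|h\|^2-\|a-h\|^2$ and sum over $0\le t<N$:
$$\frac\gamma2\sum_t\mathbb E\|\nabla f(x_t)\|^2\le\Delta-\frac\gamma2\sum_t\mathbb E\|h_t\|^2+\frac{3L}4\mathbb EV.$$
Now $\mathbb EV\le\gamma^2(\sum_t\mathbb E\|h_t\|^2+N\nu^2)$ and $\frac34L\gamma^2\le\frac\gamma2$. Hence
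$$\mathbb E\|\nabla f(\hat x)\|^2\le\frac{4L\Delta}N+\frac{3\sigma^2}{nB}.\tag{5}$$

Define
$$\theta=\sqrt{\frac{T\sigma^2}{nL\Delta}},\qquad\text{so that}\qquad\varepsilon_T=\frac{\theta L\Delta}T.\tag{6}$$
Choose $B=\lceil\max\{9\Lambda,\theta\}\rceil\le10\Lambda+\theta$ and $N=\lfloor T/(8B)\rfloor$. Since $T\ge4D$, the method uses at most $T$ rounds.

If $N\ge1$, then $N\ge T/(16B)$, so (5) is at most $64BL\Delta/T+3\varepsilon_T$. If $N=0$, output $x_0$, for which $\|\nabla f(x_0)\|^2\le2L\Delta\le16BL\Delta/T$. Substituting $B\le10\Lambda+\theta$ proves the theorem. ∎

## 4. The strongly convex method

### 4.1 One stage

Choose the root attaining $S$, and an integer $B\ge S$. Put
$$\delta_i=1+\lfloor\tau_i/B\rfloor,\qquad\alpha=\frac1{4\sqrt\kappa},\qquad\eta=4L\alpha=\mu\sqrt\kappa,\qquad N=\lceil32\sqrt\kappa\rceil.$$
Then $\frac1n\sum_i\delta_i^2\le(1+S/B)^2\le4$.

A stage starts from a common point $u_0$. Set $u_t=z_t=u_0$ for $t\le0$. The root broadcasts the points $z_t$, and all nodes form
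$$u_t=(1-\alpha)u_{t-1}+\alpha z_t.$$
Writing $\delta=\delta_i$, node $i$ uses
$$
\begin{aligned}
y_{i,t}&=(1-\alpha)^\delta u_{t-\delta}+\big(1-(1-\alpha)^\delta\big)z_{t-\delta},\\
h_{i,t}&=\nabla f_i(y_{i,t})+\nabla f_i(u_{t-\delta})-\nabla f_i(y_{i,t-\delta}).
\end{aligned}
$$
Thus $y_{i,t}$ is the value that $u_t$ would have if $z$ stopped moving at step $t-\delta$.

Let $h_t=\frac1n\sum_ih_{i,t}$, with minibatch version $\hat g_t=h_t+\zeta_t$. For $t=1,\dots,N$, the root solves
$$\hat g_t+\frac\eta n\sum_i\sum_{s=1}^{\delta_i}(z_t-z_{t-s})=0\tag{7}$$
for $z_t$. This is a gradient step from a weighted average of earlier iterates. The stage returns $\bar u=\frac1N\sum_{t=1}^Nu_t$. Lemma 6 applies with $\ell_i=\delta_i-1$.

**Lemma 8.** With $\Delta_0=f(u_0)-f^*$,
$$\mathbb Ef(\bar u)-f^*\le\frac{\Delta_0}4+\frac{3\sigma^2}{nB\mu\sqrt\kappa}.$$

*Proof.* For the analysis only, set $z_t=x^*$ for $t>N$. Put
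$$R=\|u_0-x^*\|,\qquad V_s=\sum_{t\in\mathbb Z}\|z_t-z_{t-s}\|^2,\qquad U_i=\sum_{s=1}^{\delta_i}V_s.$$

*Step 1: the update.* The three-point identity and telescoping give
$$2\sum_{t=1}^N\langle z_t-z_{t-s},z_t-x^*\rangle=V_s-sR^2.$$
Here we extended the sum to all $t\in\mathbb Z$, which adds only zero terms. By (7) and $\sum_{s\le\delta_i}s\le\delta_i^2$,
$$\sum_{t=1}^N\langle\hat g_t,z_t-x^*\rangle\le2\eta R^2-\frac\eta{2n}\sum_iU_i.\tag{8}$$

*Step 2: the prediction error.* Fix $i$ and write $\delta=\delta_i$. Let $E_t=\nabla f_i(u_t)-\nabla f_i(y_{i,t})$, which vanishes for $t\le0$. For $1\le t\le N$,
$$u_t-y_{i,t}=\alpha\sum_{s=1}^\delta(1-\alpha)^{\delta-s}(z_{t-\delta+s}-z_{t-\delta}).$$
Smoothness and Cauchy–Schwarz give $\sum_{t=1}^N\|E_t\|^2\le L^2\alpha^2\delta U_i$.

Next, $V_\delta\le2V_s+2V_{\delta-s}$. Summing over $1\le s\le\delta$ gives $\delta V_\delta\le4U_i$. Since $\nabla f_i(u_t)-h_{i,t}=E_t-E_{t-\delta}$, summation by parts yields
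$$
\begin{aligned}
\sum_{t=1}^N\langle\nabla f_i(u_t)-h_{i,t},z_t-x^*\rangle
&=\sum_{t=1}^N\langle E_t,z_t-z_{t+\delta}\rangle\\
&\le L\alpha\sqrt{\delta U_iV_\delta}\le2L\alpha U_i=\frac\eta2U_i.
\end{aligned}\tag{9}
$$

*Step 3: the noise.* Let $\bar\delta=\frac1n\sum_i\delta_i\ge1$. By (7), $z_t+\zeta_t/(\eta\bar\delta)$ is determined by earlier steps. Hence $-\mathbb E\langle\zeta_t,z_t-x^*\rangle\le\nu^2/\eta$. Combine this with (8) and the average of (9) over $i$:
$$\mathbb E\sum_{t=1}^N\langle\nabla f(u_t),z_t-x^*\rangle\le2\eta R^2+\frac{N\nu^2}\eta.\tag{10}$$

*Step 4: function values.* We have $z_t=u_t+q(u_t-u_{t-1})$, where $q=1/\alpha-1\le4\sqrt\kappa$. Convexity of $f$ gives
$$\langle\nabla f(u_t),z_t-x^*\rangle\ge f(u_t)-f^*+q\big(f(u_t)-f(u_{t-1})\big).$$
The right sides sum to at least $N(f(\bar u)-f^*)-q\Delta_0$. Also $2\eta R^2\le4\sqrt\kappa\,\Delta_0$, because $R^2\le2\Delta_0/\mu$. So (10) implies
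$$\mathbb Ef(\bar u)-f^*\le\frac{8\sqrt\kappa\,\Delta_0}N+\frac{\nu^2}\eta.$$
Substituting $N$, $\nu$ and $\eta$ proves the lemma. ∎

### 4.2 Proof of Theorem 4

Let $P_0=4D+8N\lceil S\rceil\le528\Gamma$. Given $P\ge P_0$ rounds, run a stage with $B=\lfloor P/(8N)\rfloor$. It fits in $P$ rounds, and $B\ge\max\{S,P/(16N)\}$. By Lemma 8, it turns an expected gap $\Delta'$ into at most
$$\Delta'/4+A/P,\qquad A=1584\,\sigma^2/(n\mu).$$

We use a standard restart schedule, as in [5]. Let $J=\lfloor T/(2P_0)\rfloor$. If $J=0$, output $x_0$. Otherwise, run $J$ stages of length $P_0$. Then run stages of lengths $2P_0,4P_0,\dots$ for as long as their total length is at most $T/2$.

By induction, from the end of stage $J$ onward, the expected gap after a stage of length $P$ is at most $4^{-J}\Delta+2A/P$. The last stage has length at least $T/8$. In all cases, the final expected gap is therefore at most
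$$4^{-J}\Delta+16A/T\le4\Delta e^{-T/(2P_0)}+16A/T.\qquad∎$$

## 5. Lower bounds

### 5.1 Chains and barriers

Write $x[j]$ for coordinate $j$ of $x$. Let $\operatorname{prog}(x)$ be the largest index of a nonzero coordinate, with $\operatorname{prog}(0)=0$.

Our instances have the following property. A query with progress $j-1$, made at node $v$ in round $t$, gets an answer with progress at most $j$. Progress $j$ is possible only if the pair $(v,t)$ is *open for $j$*. Which pairs are open does not depend on the method.

A *chain of length $q$* is a sequence $(v_1,t_1),\dots,(v_q,t_q)$ such that $(v_j,t_j)$ is open for $j$ and
$$1\le t_1<\dots<t_q\le T,\qquad t_{j+1}-t_j\ge d(v_j,v_{j+1}).$$

If an output of a zero-respecting method has progress $q$, then a chain of length $q$ exists. To see this, trace the property "progress at least $q$" backwards through messages, answers and queries. We reach an oracle call whose answer has the property and whose query does not. That call is open for $q$, and its query has progress $q-1$. Repeat from this query. Messages cross one edge per round, which gives the distance constraints.

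For $s,\beta>0$, an *$(s,\beta)$-barrier* is a pair of disjoint node sets $X,Y$, each of size at least $\beta n$, such that
$$d(a,b)+d(b,a')\ge s\qquad\text{for all }a,a'\in X,\ b\in Y.$$
Necessarily $s\le2D$. We use two facts.

**(B1)** Suppose that only nodes of $X$ are open for odd indices, and only nodes of $Y$ for even indices. Then every chain has length at most $2T/s+2$. Indeed, $t_{j+2}-t_j\ge s$ for odd $j$.

**(B2)** Suppose that $X=\{i:\rho(r,i)\le s/4\}$ and $Y=\{i:\rho(r,i)\ge s\}$ contain at least $\beta_0n$ and $\beta_1n$ nodes, respectively. Then they form an $(s/2,\beta_0\beta_1)$-barrier. Indeed,
$$d(a,b)+d(b,a')\ge\rho(r,b)-d(r,a)-d(a',r)\ge s/2.$$

### 5.2 A nonconvex chain function

This is a simplified version of the construction in [16]. Let $\phi(u)=2+\arctan u$. Let $\psi(u)$ equal $0$ for $u\le0$, equal $3u^2-2u^3$ on $[0,1]$, and equal $1$ for $u\ge1$. On $\mathbb R^N$, with the convention $x[0]=1$, define
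$$F=\sum_{j=1}^NF_j,\qquad F_j(x)=-\psi(x[j-1])\,\phi(x[j])+\tfrac12\min\{x[j],0\}^2.$$
We call $F_j$ the $j$-th *link*. The following properties hold.

1. Every link is at least $-4$, and $F(0)-\inf F\le4N$.
2. Any sum of distinct links has a $30$-Lipschitz gradient. It is $C^1$ and piecewise $C^2$. Each Hessian row has a diagonal entry of size at most $6\cdot4+1+1$, and at most two other nonzero entries, each of size at most $3/2$.
3. If $\operatorname{prog}(x)=j-1<N$, then all links after $F_j$ have zero gradient at $x$, and $|\nabla F(x)[j]|\le1$. This follows from $\psi(0)=\psi'(0)=0$ and $\phi'(0)=1$.
4. If $x[N]=0$, then $\|\nabla F(x)\|\ge1/2$. Take the first $j$ with $x[j]<1$. Then $\psi(x[j-1])=1$, so
$$\nabla F(x)[j]\le-\frac1{1+x[j]^2}+\min\{x[j],0\}\le-\frac12.$$

Given $\beta\in(0,1]$, put
$$f(x)=g\lambda F(x/\lambda),\qquad g=\sqrt{\frac{\beta L\Delta}{120N}},\qquad\lambda=\frac{30g}{\beta L}.$$
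Then $f(0)-f^*\le4Ng\lambda=\Delta$, and any sum of distinct scaled links is $\beta L$-smooth. Moreover,
$$\operatorname{prog}(x)<N\quad\Longrightarrow\quad\|\nabla f(x)\|^2\ge\frac{\beta L\Delta}{480N}.\tag{11}$$

### 5.3 Proof of Theorem 2

Let $\theta$ be as in (6), and put $Q=(T_*/T)^{1/14}\ge1$. Then $W=8Q^7\theta$. Call nodes $u,v$ *close* if $\rho(u,v)\le W/4$. Each node is close to itself.

**Case 1: some node $r$ is close to at least $Q^{-6}n$ nodes.**

Since $W_r\ge W$, there is an $s$ for which the fraction $\beta_1$ of nodes with $\rho(r,i)\ge s$ satisfies $s\beta_1\ge W$. In particular, $s\ge W$. By (B2), there is an $(s',\beta)$-barrier $X,Y$ with
$$s'\beta\ge Q^{-6}W/2=4Q\theta.$$

Use the function $f$ above with this $\beta$ and with $N=\lfloor2T/s'\rfloor+3\le5T/s'$. Give each node of $X$ the sum of the odd scaled links, multiplied by $n/|X|$. Give each node of $Y$ the sum of the even scaled links, multiplied by $n/|Y|$. Give all other nodes the zero function.

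These local functions are $L$-smooth, bounded below, and average to $f$. Use exact gradients. By property 3 and (B1), each output has progress less than $N$. By (11),
$$\|\nabla f(\hat x)\|^2\ge\frac{s'\beta L\Delta}{2400\,T}\ge\frac{Q\varepsilon_T}{600}.$$

**Case 2: every node is close to fewer than $Q^{-6}n$ nodes.**

Put $H=Q^3\theta$, so that $Q\theta\le H\le W/8\le T$. Give every node the same function $f$, with $\beta=1$ and
$$N=\Big\lceil\frac{16T}{Q\theta}\Big\rceil\le\frac{17T}{Q\theta}.$$

Let $\pi=\min\{1,g^2/\sigma^2\}$, and let $\xi_{v,t}$ be independent Bernoulli variables with mean $\pi$. At a point of progress $j-1<N$, the oracle of node $v$ in round $t$ returns $\nabla f$ with coordinate $j$ multiplied by $\xi_{v,t}/\pi$. At progress $N$ it is exact.

This oracle is unbiased. By property 3, its variance is at most $g^2(1-\pi)/\pi\le\sigma^2$. Call $(v,t)$ a *mark* if $\xi_{v,t}=1$. For every index, the open pairs are the marks. So, by the triangle inequality, a subsequence of a chain is again a chain. Also,
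$$n\pi\le\frac{T}{120N\theta^2}\le\frac Q{2\theta}.$$

We claim that, with probability at least $1/2$, no chain has length $N$. If $H<1$, then $N>T$ and the claim is immediate.

Suppose $H\ge1$. Split the rounds into at most $2T/H$ windows of at most $w=\lceil H\rceil\le2H$ consecutive rounds. Put $m=n\pi w\le Q^4$, and fix one window.

Let $Z$ count the unordered pairs of distinct marks in the window whose nodes are close. Then
$$\mathbb EZ\le Q^{-6}m^2\le Q^2.$$
Call a chain in the window *clean* if no two of its marks have close nodes. Let $q_*$ be the largest length of a clean chain. Deleting one mark from each close pair makes any chain clean. Hence any chain has at most $q_*+Z$ marks in the window.

A set of pairwise non-close nodes can appear in at most one order in a chain within the window. Otherwise two of them would satisfy both $d(u,v)<H$ and $d(v,u)<H$, which gives $\rho(u,v)<W/4$. The expected number of clean chains of length $q$ is therefore at most
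$$\binom nq\binom wq\pi^q\le\frac{m^q}{(q!)^2}.$$
A longest clean chain has $2^{q_*}$ clean subchains, including the empty one. Thus
$$\mathbb E\,2^{q_*}\le\sum_{q\ge0}\frac{m^q}{(q!)^2}\le e^{2\sqrt m}.$$
Jensen's inequality gives $\mathbb Eq_*\le3\sqrt m\le3Q^2$.

Summing over windows, the expected length of the longest chain is at most
$$\frac{2T}H\cdot4Q^2=\frac{8T}{Q\theta}\le\frac N2.$$
Markov's inequality proves the claim. Finally, (11) gives
$$\mathbb E\|\nabla f(\hat x)\|^2\ge\frac{L\Delta}{960N}\ge\frac{Q\varepsilon_T}{16320}.\qquad∎$$

### 5.4 Proof of Theorem 5

**Lemma 9.** Every $G$ has an $(s,\beta)$-barrier with $s\sqrt\beta\ge cS/\log_2n$.

*Proof.* Let $\Phi$ be the largest value of $s\sqrt\beta$ over all barriers. Let $R$ be the least radius for which some ball $\{i:\rho(r,i)\le R\}$ has at least $n/4$ nodes. Use its centre as the root.

Let $\tau_{(j)}$ be the $j$-th largest $\tau_i$. If $\tau_{(j)}>4R$, then (B2) gives a $(\tau_{(j)}/2,\ j/(4n))$-barrier. In that case $\tau_{(j)}^2/n\le16\Phi^2/j$. Consequently,
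$$S^2\le16R^2+16(1+\ln n)\Phi^2.$$

It remains to show that $R\le C\Phi\log_2n$. Assume $R>0$. We use region growing, as in Leighton and Rao [18].

For any node $v$, its out-ball and in-ball of radius $R/3$ intersect in fewer than $n/4$ nodes, by minimality of $R$. So one of them has at most $5n/8$ nodes. Call its direction the *small direction* of $v$.

Put $m=\lfloor\log_2n\rfloor+1$ and $h=R/(3m)$. Start with $U$ equal to the set of all nodes. While $|U|>7n/8$, do the following.

1. Pick $v\in U$. Let $K_j$ be the intersection of $U$ with the ball of radius $jh$ about $v$ in its small direction. Distances are always measured in $G$.
2. Since $|K_0|=1$ and $|K_m|<2^m$, choose $j<m$ with $|K_{j+1}|\le2|K_j|$.
3. Record $K_j$, and delete $K_{j+1}$ from $U$.

Each step deletes at most $5n/8$ nodes, so the final set $Y=U$ has at least $n/4$ nodes. At least $n/8$ nodes were deleted, so at least $n/16$ were recorded. For one of the two directions, the union $X$ of the recorded sets has at least $n/32$ nodes.

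If that direction is outward, then $d(a,b)>h$ for all $a\in X$ and $b\in Y$. If it is inward, then $d(b,a)>h$ for all such pairs. Either way, $X,Y$ is an $(h,1/32)$-barrier. Hence $R\le3\sqrt{32}\,m\Phi$. ∎

**Proof of Theorem 5.** First suppose $T<D$. Choose $a,b$ with $d(a,b)=D$. In dimension one, take $f_a(x)=\frac\mu2(x-1)^2$, and $f_i(x)=\frac\mu2x^2$ for $i\ne a$. Then $x^*=1/n$, but node $b$ must output $0$.

Now suppose $D\le T\le c\Gamma/\log_2n$. For $c\le1/2$, this implies $\Gamma\le2S\sqrt\kappa$. For small enough $c$, the barrier $X,Y$ of Lemma 9 therefore satisfies
$$T\le s\sqrt{\beta\kappa}/12.$$
Since $s\le2D\le2T$, (B1) bounds the length of alternating chains by $k=\lfloor6T/s\rfloor$.

We use Nesterov's quadratic [15] in dimension $N=2k$. Let $\omega=\beta L/4$, and define $\vartheta>0$ by $2\cosh\vartheta-2=\mu/\omega$. Then $\vartheta\le2/\sqrt{\beta\kappa}$, so $\vartheta k\le1$. With $x[0]=1$, take the links
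$$\tfrac\omega2(x[j]-x[j-1])^2\quad(1\le j\le N),\qquad\tfrac\omega2(1-e^{-\vartheta})x[N]^2\quad(j=N+1).$$
Distribute the odd and even links between $X$ and $Y$ as in Case 1 above. Add $\frac\mu2\|x\|^2$ at every node. Each $f_i$ is then $\mu$-strongly convex, with smoothness constant at most $\mu+2\omega/\beta\le L$.

Substitution into $\nabla f=0$ shows that $x^*[j]=e^{-\vartheta j}$. Every output has progress at most $k$. Hence
$$\|\hat x-x^*\|^2\ge\sum_{j=k+1}^{2k}e^{-2\vartheta j}\ge\tfrac12e^{-2\vartheta k}\|x^*\|^2\ge\tfrac1{15}\|x^*\|^2.\qquad∎$$

## 6. Scope

The upper bounds are for new methods on two spanning trees, not for the unchanged iteration of [1]. They use more memory: a node stores up to $O(1+D/B)$ past iterates. The lower bounds are proved only for zero-respecting methods. We leave open whether the factor $\log\log n$ in Corollary 3 is needed. It can matter only when $M/W$ is unbounded.
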